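\documentclass[a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TC}{\mathsf{TC}}
\newcommand{\cat}{\mathsf{cat}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title[Topological complexity via partitions of unity]{Topological complexity of symplectic manifolds via partitions of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Grant and Mescher that a $c$-symplectically atoroidal manifold $M$ satisfies $\TC(M)=2\dim M$. The lower bound uses only calculus of differential forms on $M\times M$. Given $k+1$ local motion planners, an explicit formula shows that the difference of the two pullbacks of the $c$-symplectic form is cohomologous to a form of rank at most $k$ at every point. No loop spaces, fibrewise joins, exact sequences or weights of cohomology classes are needed.
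\end{abstract}

\maketitle

\section{Introduction}

The \emph{topological complexity} $\TC(X)$ of a space $X$ was introduced by M.\ Farber \cite{Farber} to measure the difficulty of planning motions in $X$. In the reduced convention, it is the least $k$ for which $X\times X$ is covered by open sets $U_0,\dots,U_k$, each admitting a continuous choice of a path from $x$ to $y$ for $(x,y)\in U_i$. Such a choice, called a \emph{local motion planner}, is the same thing as a homotopy between the restrictions to $U_i$ of the projections $\pr_1,\pr_2:X\times X\to X$.

Its classical relative, the \emph{Lusternik--Schnirelmann category} $\cat(X)$, is the least $k$ for which $X$ is covered by $k+1$ open sets that are contractible in $X$. All manifolds below are smooth. For a closed connected manifold $M$ one has the standard upper bounds
\begin{equation}\label{upper}
\cat(M)\leq\dim M\qquad\text{and}\qquad\TC(M)\leq 2\dim M,
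\end{equation}
see \cite[Theorem 1.50]{CLOT} and \cite[Theorem 4]{Farber}.

A \emph{$c$-symplectic manifold} $(M,\omega)$ is a closed connected manifold $M$ of dimension $2n$ with a closed $2$-form $\omega$ such that $\omega^n$ is not exact. Closed connected symplectic manifolds are examples. A closed $2$-form $\omega$ on $M$ is \emph{aspherical} if $\int_{S^2}F^*\omega=0$ for every smooth $F:S^2\to M$, and \emph{atoroidal} if $\int_{T^2}F^*\omega=0$ for every smooth $F:T^2\to M$. A $c$-symplectic manifold with such a form is called \emph{$c$-symplectically aspherical} or \emph{$c$-symplectically atoroidal}, respectively. Y.\ Rudyak and J.\ Oprea \cite{RO} proved that asphericity forces equality in the first bound of (\ref{upper}). M.\ Grant and S.\ Mescher found the counterpart for the second bound.

\begin{theorem}[{\cite[Theorem 1.2]{GM}}]\label{ThmMain}
If $(M,\omega)$ is a $c$-symplectically atoroidal manifold, then $\TC(M)=2\dim M$.
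\end{theorem}

The purpose of this note is to give an elementary proof of Theorem \ref{ThmMain}. The earlier proofs known to us share one plan. They show that the class of
$$\bar\omega=\pr_2^*\omega-\pr_1^*\omega\in\Omega^2(M\times M)$$
has $\TC$-weight at least two, in the sense of Farber and Grant \cite{FG}, and then apply the superadditivity of weights under cup products. The weight is estimated by pulling back to the fibrewise join of two path fibrations and comparing with the free loop space in a Mayer--Vietoris sequence. In \cite{GM} this is done with de Rham theory on infinite-dimensional manifolds. Mescher later used slant products instead, see \cite[Proposition 5.3]{MescherSC} and the account in \cite[Section 1]{MescherSurvey}. L.\ Sandrock and T.\ Schick \cite{SS} gave a simplified version with singular cochains, which repairs a step in the Mayer--Vietoris argument of \cite{GM} and also covers CW complexes and suitable fields of positive characteristic.

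We replace this plan by a rank count. Local motion planners on $U_0,\dots,U_k$ provide primitives $\beta_i$ of $\bar\omega$ on the sets $U_i$, and atoroidality gives $\beta_i-\beta_j=dh_{ij}$ on the overlaps. If $\rho_0,\dots,\rho_k$ is a subordinate partition of unity, then two applications of the Leibniz rule show that $\bar\omega$ is cohomologous to
$$\sum_{i,j}h_{ij}\,d\rho_i\wedge d\rho_j .$$
This form has rank at most $k$ everywhere. But the top power of $\bar\omega$ is not exact, so any form in its class is nondegenerate somewhere. Hence $k\geq\dim(M\times M)$.

The ingredients have the following origins. The forms $\beta_i$ and the tori used to compare them are finite-dimensional versions of the forms on path and loop spaces in \cite[Sections 3 and 4]{GM}. The computation of the top power of $\bar\omega$ goes back to Farber, S.\ Tabachnikov and S.\ Yuzvinsky \cite{FTY}. Patching local primitives with a partition of unity is the method of A.\ Weil's proof of the de Rham theorem \cite{Weil}, and our identity is a degree-two variant of the collating formula in \cite[Section 9]{BottTu}. Our contribution is the observation that the rank of the patched form bounds the size of the cover directly, which makes the join, the loop space and the theory of weights unnecessary. We work with real coefficients on manifolds, and do not reprove the generalizations in \cite{SS}.

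Section \ref{partition} contains the rank count and Section \ref{primitives} constructs the local primitives. Theorem \ref{ThmMain} is deduced in Section \ref{symp}. Apart from (\ref{upper}), these sections rely only on textbook facts from \cite{Lee}, stated where they are used. Section \ref{appl}, which is not needed for the main proof, applies the same argument to category and to sequential topological complexity.

\section{Local primitives and partitions of unity}
\label{partition}

We begin with a statement about an arbitrary open cover.

\begin{prop}\label{PropRank}
Let $U_0,\dots,U_k$ be an open cover of a manifold $N$ and let $\sigma\in\Omega^2(N)$. Suppose that there are $\beta_i\in\Omega^1(U_i)$ and $h_{ij}\in C^\infty(U_i\cap U_j)$, for $0\leq i,j\leq k$, with
\begin{equation}\label{data}
d\beta_i=\sigma\ \text{ on }U_i,\qquad dh_{ij}=\beta_i-\beta_j\ \text{ on }U_i\cap U_j .
\end{equation}
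Then $\sigma^m$ is exact whenever $2m>k$.
\end{prop}

\begin{proof}
Choose a smooth partition of unity $\rho_0,\dots,\rho_k$ with $\supp\rho_i\subset U_i$, and put
$$\eta=\sum_{i,j}h_{ij}\,d\rho_i\wedge d\rho_j .$$
Each summand here and below is supported in a closed subset of $N$ contained in its domain, and so extends smoothly by zero. Using (\ref{data}) together with $\sum_i\rho_i=1$ and $\sum_jd\rho_j=0$, we find
\begin{align*}
d\Big(\sum_j\rho_j\beta_j\Big)&=\sigma+\sum_jd\rho_j\wedge\beta_j,\\
d\Big(\sum_{i,j}\rho_ih_{ij}\,d\rho_j\Big)&=\eta+\sum_{i,j}\rho_i(\beta_i-\beta_j)\wedge d\rho_j=\eta+\sum_jd\rho_j\wedge\beta_j .
\end{align*}
Subtracting shows that $\sigma-\eta$ is exact. The form $\sigma$ is closed by (\ref{data}), so $\eta$ is closed too, and $\sigma^m-\eta^m$ is exact. At each point, the covectors $d\rho_0,\dots,d\rho_k$ sum to zero and therefore span a space $V$ of dimension at most $k$. At that point $\eta^m$ lies in $\Lambda^{2m}V$, which is zero if $2m>k$. Thus $\eta^m=0$ and $\sigma^m$ is exact.
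\end{proof}

\section{The local primitives of an atoroidal form}
\label{primitives}

Next we obtain the data (\ref{data}) from homotopies.

\begin{prop}\label{PropPrim}
Let $f,g:N\to M$ be smooth maps which are homotopic on each member of an open cover $U_0,\dots,U_k$ of $N$. If $\omega\in\Omega^2(M)$ is closed and atoroidal, then there exist $\beta_i$ and $h_{ij}$ satisfying \textup{(\ref{data})} for $\sigma=g^*\omega-f^*\omega$.
\end{prop}

\begin{proof}
Homotopic smooth maps are smoothly homotopic \cite[Theorem 6.29]{Lee}. So there are smooth homotopies $H^i_t:U_i\to M$, $t\in[0,1]$, from $f|_{U_i}$ to $g|_{U_i}$. After reparametrizing, we may take them to be independent of $t$ near $0$ and near $1$. Define
$$(\beta_i)_x[\xi]=\int_0^1\omega\big(\partial_tH^i_t(x),\,(DH^i_t)_x\xi\big)\,dt\qquad\text{for }x\in U_i,\ \xi\in T_xN .$$
This is the usual homotopy operator applied to the closed form $\omega$, so $d\beta_i=g^*\omega-f^*\omega$ on $U_i$ \cite[Lemma 17.9]{Lee}.

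Let $\gamma:S^1\to U_i\cap U_j$ be a smooth loop. The two homotopies sweep out two cylinders from $f\circ\gamma$ to $g\circ\gamma$, which fit together to a smooth torus
\begin{equation}\label{torus}
F:(\RR/2\ZZ)\times S^1\to M,\qquad F(t,s)=\begin{cases}H^i_t(\gamma(s)),&0\leq t\leq1,\\ H^j_{2-t}(\gamma(s)),&1\leq t\leq2.\end{cases}
\end{equation}
By the definition of $\beta_i$ and $\beta_j$, and since $\omega$ is atoroidal,
$$\int_\gamma(\beta_i-\beta_j)=\int_{S^1}\int_0^2\omega(\partial_tF,\partial_sF)\,dt\,ds=\int_{T^2}F^*\omega=0 .$$
A $1$-form which integrates to zero over every smooth loop is exact: a primitive is obtained by integrating along paths from a base point in each component. Hence $\beta_i-\beta_j=dh_{ij}$ for some smooth function $h_{ij}$ on $U_i\cap U_j$.
\end{proof}

\section{The top power of a $c$-symplectic form}
\label{symp}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
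Let $\dim M=2n$. As $M$ is closed and connected and $\omega^n$ is not exact, $M$ is orientable and $\int_M\omega^n\neq0$ \cite[Chapter 17]{Lee}. Since $\omega^a=0$ for $a>n$, the binomial theorem gives
$$\int_{M\times M}\bar\omega^{2n}=(-1)^n\binom{2n}{n}\Big(\int_M\omega^n\Big)^2\neq0 .$$
By Stokes' theorem, $\bar\omega^{2n}$ is not exact.

Let $k=\TC(M)$, so that $k\leq4n$ by (\ref{upper}). The maps $\pr_1$ and $\pr_2$ are homotopic on each member of an open cover $U_0,\dots,U_k$ of $M\times M$. If $k<4n$, then Propositions \ref{PropPrim} and \ref{PropRank} would make $\bar\omega^{2n}$ exact. Therefore $k=4n$.
\end{proof}

\section{Applications}
\label{appl}

For examples of manifolds covered by Theorem \ref{ThmMain} we refer to \cite[Section 5]{GM}. Here we record two further uses of the proof. The first is the theorem of Rudyak and Oprea.

\begin{theorem}[{\cite[Corollary 4.2]{RO}}]
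If $(M,\omega)$ is a $c$-symplectically aspherical manifold, then $\cat(M)=\dim M$.
\end{theorem}

\begin{proof}
Let $\dim M=2n$ and $k=\cat(M)$. Since $M$ is connected, a fixed constant map $f:M\to M$ is homotopic to $g=\mathrm{id}_M$ on each member of an open cover $U_0,\dots,U_k$. Follow the proof of Proposition \ref{PropPrim} for these maps. The torus (\ref{torus}) is now constant near the circle $t=0$. Its restriction to $(0,2)\times S^1$ therefore extends, by adding two points, to a smooth map $S^2\to M$ over which $\omega$ has the same integral. So asphericity suffices to produce the data (\ref{data}) for $\sigma=\omega$. As $\omega^n$ is not exact, Proposition \ref{PropRank} yields $k\geq2n$, and (\ref{upper}) gives equality.
\end{proof}

For $r\geq2$, Rudyak's \emph{sequential topological complexity} $\TC_r(M)$ \cite{Rudyak} is, in reduced form, the least $k$ such that $M^r$ is covered by $k+1$ open sets on each of which the projections $\pr_1,\dots,\pr_r$ are all homotopic to one another. Thus $\TC_2=\TC$.

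\begin{theorem}
If $(M,\omega)$ is a $c$-symplectically atoroidal manifold, then $\TC_r(M)=r\dim M$ for all $r\geq2$.
\end{theorem}

\begin{proof}
Let $\dim M=2n$. All projections are null-homotopic on a set that is contractible in $M^r$, so $k=\TC_r(M)\leq\cat(M^r)\leq2rn$ by (\ref{upper}). Take a cover $U_0,\dots,U_k$ as in the definition of $\TC_r(M)$. Applying Proposition \ref{PropPrim} to each pair $\pr_1,\pr_a$ and adding the results, we obtain the data (\ref{data}) for
$$\sigma=\sum_{a=2}^r(\pr_a^*\omega-\pr_1^*\omega).$$
The multinomial theorem gives
$$\int_{M^r}\sigma^{rn}=(1-r)^n\,\frac{(rn)!}{(n!)^r}\Big(\int_M\omega^n\Big)^r\neq0 .$$
Hence $\sigma^{rn}$ is not exact, and $k\geq2rn$ by Proposition \ref{PropRank}.
\end{proof}

\end{document}
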